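\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
\begin{large}
\textbf{A Power Independent Limit on Photon Irradiated Enhancement\\
of Rare Processes in Atoms}
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2cm}

\begin{center}
\begin{Large}
{\bf ABSTRACT}
\end{Large}
\end{center}

We prove that laser enhancement of the electron density at the nucleus
has a limit independent of the power, frequency and pulse shape.
We use the nonrelativistic dipole Hamiltonian with its entire bound and
continuous spectrum. For an initially bound hydrogenic electron in a
classical field, the density is less than 94 times the $1s$ contact
value at every point and every time. For the time averaged density we
obtain a field independent bound for an exactly interacting $N$ electron
atom, and for a hydrogenic atom in any quantum state of light.
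Within this framework, rare processes proportional to the contact density
cannot have an enhancement factor that grows without limit with the power.

\newpage

It was proposed in \cite{insty,yoshimura} that a laser can greatly
accelerate lepton and baryon number violating capture of atomic electrons.
From a two level model, Yoshimura \cite{yoshimura} obtained a rate with
sharp spikes in time and an enhancement factor $Q$ proportional to the
power $P$ at large $P$, and interpreted it as a compression of the
electron cloud. A different mechanism, based on a relativistic mass shift,
was suggested in \cite{nss}. On the other side, Romanovsky
\cite{romanovsky} has argued that an electric field only weakens allowed
capture from inner $s$ shells, and there are negative results for laser
assisted beta decay \cite{nogo}.

A model with a few levels cannot decide how much compression is possible.
A wave packet of size $a$, built from continuum states, has a density of
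order $a^{-3}$, and a strong field has ample energy to make $a$ small.
In the present work we keep all atomic states and show that the compression
is nevertheless limited by the Coulomb charges alone. The results are a
bound at each instant, eq.~(\ref{pointwise}), and a bound on the time
average, eq.~(\ref{average}).

The closest rigorous results we know of are bounds on the contact density
of stationary states \cite{hht}, time averaged bounds on the local charge
and kinetic energy of undriven atoms \cite{ll}, and the recent sharp
dispersive estimate for a fixed attractive Coulomb center \cite{gjz}.
For driven atoms there are bounds on the ionization probability \cite{fks}.
The estimates of \cite{soffer} for moving and time dependent potentials
require a decay faster than Coulomb. To our knowledge, no bound on the
density of a driven Coulomb system that is uniform in both the field and
the time has been given before.

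We use atomic units. An atom with $N$ electrons and nuclear charge $Z$ is
described by
\begin{equation}
H=\sum_{i=1}^N\Big[\frac{(p_i+A)^2}{2}-\frac{Z}{|x_i|}\Big]
+\sum_{i<j}\frac1{|x_i-x_j|}+H_\gamma\,.
\label{H}
\end{equation}
In the \emph{classical case} $N$ is arbitrary, $H_\gamma=0$, and $A(t)$ is
any continuously differentiable real vector function.
In the \emph{quantized case} $N=1$, and there is any finite number of modes,
\begin{equation}
A=\sum_j g_jq_j\,,\qquad
H_\gamma=\frac12\sum_j(\pi_j^2+\omega_j^2q_j^2)\,,\qquad
\beta\equiv\sum_j\frac{|g_j|^2}{\omega_j^2}\le\frac14\,,
\label{modes}
\end{equation}
with $g_j\in\mathbb R^3$ and $[q_j,\pi_k]=i\delta_{jk}$.
The condition on $\beta$ concerns the coupling of a single photon and does
not restrict the photon number. For one mode in a volume $\mathcal V$ we
have $|g|^2=4\pi/\mathcal V$, so that $\beta<10^{-9}$ at 1\,eV if
$\mathcal V$ is at least a cubic wavelength.

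As in \cite{insty,yoshimura,nss}, we take the rate of a rare process $X$ to
be a constant $\sigma_X$ times the electron density at the nucleus.
Let $\rho(t,x)$ be the density summed over electrons and spins. Let $f^2$
be the nuclear profile, with $f\ge0$ and $\|f\|_2=1$, and define the
nuclear size $r_n$ by $\sup f^2=r_n^{-3}$. Here $\|\cdot\|_p$ is the norm
of $L^p(\mathbb R^3)$. Then
\begin{equation}
{\cal R}_X(t)=\sigma_X\,\rho_f(t)\,,\qquad
\rho_f(t)=\int d^3x\,f(x)^2\rho(t,x)\,.
\label{rate}
\end{equation}

We begin with one electron in a classical field. The Kramers--Henneberger
transformation \cite{kh}, a translation by $\int_0^tA\,dt'$ and a change of
the overall phase, removes $A$ and sets the nucleus in motion.
It is thus enough to study
\begin{equation}
i\partial_t\psi=-\tfrac12\Delta\psi+V\psi\,,\qquad
V(t,y)=\int\frac{d\mu_t(z)}{|y-z|}\,,\qquad \int d|\mu_t|\le Z_*\,,
\label{moving}
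\end{equation}
where $\mu_t$ is any real charge distribution, weakly continuous in $t$.
We consider solutions that are continuous in the Sobolev space $H^2$,
continuously differentiable in $L^2$, and satisfy
\begin{equation}
\|\psi\|_2\le1\,,\qquad
\sup_{t\le0}\big(\|\psi(t)\|_1+\|\psi(t)\|_\infty\big)<\infty\,.
\label{past}
\end{equation}
For (\ref{H}) these conditions hold with $Z_*=Z$ if the laser is switched
on at $t=0$ and the atom was until then in a finite superposition of bound
states. The stated regularity is that of the standard existence theorem
\cite{rs}. Measuring lengths in units of $Z_*^{-1}$ and times in units of
$Z_*^{-2}$, we may set $Z_*=1$.

Put
\[
\kappa=\Big(\frac{4\pi}{3}\Big)^{1/2},\qquad \ell=\frac15\,,\qquad
M=\frac1{\kappa\ell^{3/2}}=\Big(\frac{375}{4\pi}\Big)^{1/2}.
\]
For any $T$ the supremum of $|\psi(t,x)|$ over $t\le T$ and $x$ is finite,
because $H^2\subset L^\infty$. Suppose that it exceeds $M$. Multiplying
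$\psi$ by a constant less than one, we obtain a solution with
\begin{equation}
\|\psi\|_2\le1\,,\qquad \sup_{t\le T,\,x}|\psi(t,x)|=M\,.
\label{suppose}
\end{equation}
We shall derive a contradiction. Fix $t\le T$ and a point $x$, which we
take as the origin.

The value $\psi(t,0)$ can be computed by following a spherical wave back in
time. The long range of $V$ is handled by an eikonal phase, a familiar
device of Coulomb scattering theory \cite{eikonal}. Write $1/r=v_R+u_R$,
where $v_R$ is the potential of a unit charge spread uniformly over a ball
of radius $R$. Thus $v_R=(3R^2-r^2)/(2R^3)$ and $\Delta v_R=-3/R^3$ inside
the ball, while $u_R$ and $\Delta v_R$ vanish outside. Integration gives
\begin{equation}
\|u_R\|_1=\frac{2\pi}5R^2\,,\qquad
\|u_R\|_2=c_1R^{1/2}\,,\qquad
\|\nabla v_R\|_4^2=c_2R^{-5/2}\,,
\label{norms}
\end{equation}
with $c_1=(33\pi/35)^{1/2}$ and $c_2=(48\pi/35)^{1/2}$.
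We let the radius depend on the time $s$ counted back from $t$,
\begin{equation}
R(s)=\tfrac45\,s^{1/3}\quad(s\le\tfrac1{64})\,,\qquad
R(s)=4\,s^{2/3}\quad(s>\tfrac1{64})\,.
\label{radius}
\end{equation}
With $L_s=\mu_{t-s}*v_{R(s)}$ and $s\ge\delta>0$, define
\[
S(s,y)=\int_\delta^s d\sigma\,L_\sigma\Big(\frac{\sigma y}s\Big)\,,\qquad
\chi(s,y)=(2\pi is)^{-3/2}\exp\Big(\frac{iy^2}{2s}-iS(s,y)\Big)\,.
\]
Since $\partial_sS+(y/s)\cdot\nabla S=L_s$, differentiation gives
\begin{gather}
\big(-\tfrac12\Delta+V(t-s)-i\partial_s\big)\chi=E\chi\,,\nonumber\\
E=\mu_{t-s}*u_{R(s)}+\tfrac i2\Delta S+\tfrac12|\nabla S|^2\,.
\label{error}
\end{gather}
The overlap
\[
J(s)=\int d^3y\,\chi(s,y)\psi(t-s,y)
\equiv\big[e^{is\Delta/2}\big(e^{-iS}\psi(t-s)\big)\big](0)
\]
therefore obeys
\begin{equation}
|J(s_1)-J(\delta)|\le\int_\delta^{s_1}\frac{ds}{(2\pi s)^{3/2}}
\int d^3y\,|E(s,y)|\,|\psi(t-s,y)|\,.
\label{J}
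\end{equation}

Because $\chi$ is not square integrable, (\ref{J}) needs a justification.
The first two spatial derivatives of $S$ are bounded, so
$e^{-iS}\psi\in H^2$ and the second expression for $J$ is well defined.
Multiply $\chi$ by $\eta=\exp(-\epsilon^2y^2/s^2)$. The overlap can then be
differentiated in $s$, and the Hamiltonian moved onto $\chi\eta$.
As $\eta$ is constant along the rays $y\propto s$, the only change is that
$E$ is replaced by $E\eta-\frac12\Delta\eta+i\nabla S\cdot\nabla\eta$.
On $[\delta,s_1]$ the last two terms are $O(\epsilon^{1/4})$ in $L^2$,
since $\nabla S\in L^4$. Also $\eta e^{-iS}\psi\to e^{-iS}\psi$ in $H^2$.
The limit $\epsilon\to0$ gives (\ref{J}).

By (\ref{past}), $|J(s_1)|\le(2\pi s_1)^{-3/2}\|\psi(t-s_1)\|_1$ tends to
zero as $s_1\to\infty$. Since $S(\delta,y)=0$, continuity in $H^2$ gives
$J(\delta)\to\psi(t,0)$ as $\delta\to0$. Hence
\begin{equation}
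(2\pi)^{3/2}|\psi(t,0)|\le I_1+I_2+I_3\,,
\label{master}
\end{equation}
where $I_1,I_2,I_3$ are any $\delta$ independent bounds on the
contributions of the three terms of $E$ to $\int ds\,s^{-3/2}\int|E\psi|$.

For the first term we may use either of the two bounds in (\ref{suppose}).
By (\ref{norms}) we can take
\begin{equation}
I_1=\frac{2\pi M}5\int_0^{1/64}ds\,s^{-3/2}R^2
+c_1\int_{1/64}^\infty ds\,s^{-3/2}R^{1/2}\,.
\label{I1}
\end{equation}

For the second term, $\Delta S$ is a superposition, with weight
$d\sigma\,d\mu_{t-\sigma}$, of functions equal to
$-3(\sigma/s)^2R(\sigma)^{-3}$ on a ball of radius $b=R(\sigma)s/\sigma$
and zero elsewhere. By (\ref{suppose}), the integral of $|\psi|$ over any
ball of radius $b$ is at most $\kappa b^{3/2}\min\{1,(b/\ell)^{3/2}\}$.
Integrating first over $s=\sigma w$, $w\ge1$, we find
\begin{equation}
I_2=\frac{3\kappa}2\int_0^\infty d\sigma\,\sigma^{-1/2}R^{-3/2}\,h(R/\ell)\,,
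\label{I2}
\end{equation}
where $h(z)=\int_1^\infty dw\,w^{-2}\min\{1,(zw)^{3/2}\}$.
This function equals $3z-2z^{3/2}$ for $z\le1$, and $1$ for $z\ge1$.
The two ranges correspond to the two ranges in (\ref{radius}).

For the third term we use $\int|\nabla S|^2|\psi|\le\|\nabla S\|_4^2$.
Minkowski's inequality gives
\[
\|\nabla S(s)\|_4\le s^{-1/4}\int_0^sd\sigma\,\sigma^{1/4}
\|\nabla v_{R(\sigma)}\|_4\,.
\]
Hardy's inequality,
$\int_0^\infty ds\,(s^{-1}\int_0^s\varphi)^2\le4\int_0^\infty\varphi^2$,
then allows us to take
\begin{equation}
I_3=2c_2\int_0^\infty d\sigma\,\sigma^{1/2}R^{-5/2}\,.
\label{I3}
\end{equation}

With the choice (\ref{radius}) all three are integrals of powers.
Their values are
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
&\text{from $0$ to $1/64$}&\text{from $1/64$ to $\infty$}\\ \hline
I_1&\frac{96\pi}{125}M<13.2&24\,c_1<41.4\\
I_2&\frac{15}{16}\,5^{3/2}\kappa<21.5&3\kappa<6.2\\
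I_3&\frac3{16}(\frac54)^{5/2}c_2<0.7&\frac34\,c_2<1.6
\end{array}
\]
The sum is less than $84.6$, whereas $(2\pi)^{3/2}M=\pi\sqrt{750}>86$.
Thus (\ref{master}) gives $|\psi(t,x)|<0.99M$ for every $t\le T$ and every
$x$, which contradicts (\ref{suppose}). Restoring the units, we conclude
that \emph{every solution of (\ref{moving}) and (\ref{past}) satisfies}
\begin{equation}
|\psi(t,x)|^2\le\frac{375}{4\pi}\,Z_*^3
\qquad\text{\emph{for all $t$ and $x$.}}
\label{pointwise}
\end{equation}
The right side is the density of one electron spread uniformly over a
sphere whose radius is one fifth of the Bohr radius $1/Z_*$.

This result also applies to a heavy atom in the time dependent Hartree
approximation. There, orthonormal spin orbitals $\psi_j$ obey one common
equation (\ref{moving}), in which $\mu_t$ consists of the nucleus and the
electron cloud, so that $Z_*=Z+N$. We assume the regularity stated above
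and initially bound orbitals satisfying (\ref{past}).
For each spin component, $\sum_j|\psi_j(t,x)|^2$ is the maximum of
$|\sum_jd_j\psi_j(t,x)|^2$ over unit vectors $(d_j)$. Each such combination
is itself a solution of norm at most one. Hence
\begin{equation}
\rho_{\rm Hartree}(t,x)\le2\times\frac{375}{4\pi}\,(Z+N)^3\,.
\label{hartree}
\end{equation}

We now turn to the full Hamiltonian (\ref{H}), in both the classical and
the quantized case. Here the potential seen by an electron is an operator,
and we replace the eikonal phase by an argument based on commutators.
No assumption is made on the initial state. Since $f$ is bounded, the rate
(\ref{rate}) is continuous in the state vector, so it suffices to treat a
normalized $\Psi(0)$ in the domain of $H$. Mixed states follow by linearity.

We put $Z_*=Z+N-1$ and again scale $Z_*$ to one, which leaves $\beta$
unchanged. The Coulomb energy becomes $\sum_be_b/|r_b|$, where $r_b$ runs
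over the vectors $x_i$ and $x_i-x_j$ $(i<j)$. The vectors
$|r_b|^{-1}\Psi(t)$ are continuous in $t$. This follows from the inequality
$|x|^{-2}\le4p^2$, together with \cite{rs} in the classical case and with
$p^2\le2(p+A)^2+4\beta H_\gamma$ in the quantized case.

Write $b\sim a$ if $r_a$ and $r_b$ involve a common electron. Counting the
terms shows that $\sum_{b\sim a}|e_b|\le2$. For a given $a$, we go to the
interaction picture in which only the terms with $b\sim a$ are the
perturbation. The state $\Phi$ in this picture obeys the exact equation
\begin{equation}
\Phi(t)=\Phi(t_0)-i\sum_{b\sim a}e_b\int_{t_0}^td\tau\,
|r_b(\tau)|^{-1}\Phi(\tau)\,.
\label{duhamel}
\end{equation}
In the unperturbed motion the electrons in $r_a$ feel only the light.
As a result, for $b\sim a$ and $s=t-\tau$,
\begin{equation}
[r_b(\tau)_k\,,\,r_a(t)_l]=iG_{kl}\,,\qquad
|G\xi|\ge\tfrac12|s|\,|\xi|\quad(\xi\in\mathbb R^3)\,,
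\label{comm}
\end{equation}
where $G$ is a real symmetric matrix of numbers.

To verify (\ref{comm}) in the classical case, note that these electrons
have $x_i(t)=x_i+tp_i+\int_0^tA\,dt'$, which commutes with the coordinates
of the other electrons at all times. So $G$ is $\pm s$ or $2s$ times the
unit matrix. In the quantized case, let $\Gamma$ be the matrix with columns
$g_j$, and let $\Omega^2={\rm diag}(\omega_j^2)+\Gamma^T\Gamma$.
The Heisenberg equations are $\dot p=0$, $\dot x=p+\Gamma q$ and
$\ddot q=-\Omega^2q-\Gamma^Tp$. The coefficient of $p$ in $x(s)$ is
\[
G=s\Big[1-\Gamma\,\Omega^{-2}
\Big(1-\frac{\sin\Omega s}{\Omega s}\Big)\Gamma^T\Big]\,.
\]
Since $\Omega^{-2}\le{\rm diag}(\omega_j^{-2})$, the bracket is at least
$1-2\beta\ge\frac12$.

Equation (\ref{comm}) is the only property of the light that we use, and it
does not contain the power. By the Stone--von Neumann theorem, the pair
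$Y=r_a(t)$, $r=r_b(\tau)$ is unitarily equivalent to $(x,-Gp)$, up to
multiplicity. For functions $u$ and $w$ this implies
\begin{align}
\|u(Y)\,w(r)\|&\le(\pi|s|)^{-3/2}\|u\|_2\|w\|_2\,,\label{HS}\\
u(Y)\,e^{ik\cdot r}&=e^{ik\cdot r}\,u(Y+Gk)\,,\label{shift}\\
\big\||Y|^{-1/2}|r|^{-1/2}\big\|&\le(\pi/|s|)^{1/2}\,.\label{kato}
\end{align}
The first is the Hilbert--Schmidt bound on $L^2(\mathbb R^3)$.
The second is the Weyl relation, whose use in dispersive estimates goes back
to Journ\'e, Soffer and Sogge \cite{jss}. The third follows from Kato's
inequality $|x|^{-1}\le\frac\pi2|p|$ \cite{katobook}.
We also need a standard tool of the theory of smooth perturbations
\cite{smooth}. For a family of bounded self-adjoint operators $B(t)$, a unit
vector $\Theta$ and an interval $I$,
\begin{equation}
\int_Idt\,\|B(t)\Theta\|^2\le\sup_{t\in I}\int_Idt'\,\|B(t)B(t')\|\,.
\label{schur}
\end{equation}
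Indeed, the map $\Theta\mapsto B(\cdot)\Theta$ times its adjoint has the
kernel $B(t)B(t')$, to which the Schur test applies.
Below, $C$ denotes numerical constants.

We first bound the potential energies. Let
$k_b(t)=\||r_b|^{-1/2}\Psi(t)\|$, and let $I$ be an interval of length
$\theta=1/(64\pi)$ starting at $t_0$. From (\ref{duhamel}) and (\ref{kato}),
\[
k_a(t)\le\big\||r_a(t)|^{-1/2}\Phi(t_0)\big\|
+\sum_{b\sim a}|e_b|\int_{t_0}^td\tau
\Big(\frac\pi{t-\tau}\Big)^{1/2}k_b(\tau)\,.
\]
By (\ref{schur}) and (\ref{kato}), the square of the first term has an
integral over $I$ of at most $4\sqrt{\pi\theta}=\frac12$.
In both steps one truncates $|r_a|^{-1/2}$ at a finite height and removes
the truncation by monotone convergence. For the finite number
$K=\max_a(\int_Ik_a^2\,dt)^{1/2}$, Young's inequality now gives
$K\le2^{-1/2}+4\sqrt{\pi\theta}\,K$, that is, $K^2\le2$.
Adding intervals, we have for every $b$
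\begin{equation}
\int_0^Tdt\,k_b(t)^2\le CT\qquad(T\ge1)\,.
\label{energy}
\end{equation}

Next take $r_a=x_i$, the position of one electron, and define for each $t$
the seminorm
\[
\|\Theta\|_{(t)}=\sup_x\|f(x_i(t)-x)\,\Theta\|\le r_n^{-3/2}\|\Theta\|\,.
\]
The contribution of this electron to $\rho_f(t)$ is at most
$\|\Phi(t)\|_{(t)}^2$. By (\ref{shift}), the seminorm is unchanged when
$\Theta$ is multiplied by $e^{ik\cdot r_b(\tau)}$ with $b\sim a$.
A Gaussian $e^{-\lambda r_b(\tau)^2}$ is an average of such plane waves
over a probability distribution, so it cannot increase the seminorm.

For $0<s=t-\tau\le1$ we split the Coulomb potential at the radius
$R=s^{3/4}$,
\[
\frac1{|r|}=\frac2{\sqrt\pi}\int_0^{1/R}d\nu\,e^{-\nu^2r^2}
+w(r)\,|r|^{-1/2}\,,\qquad w(r)=\frac{{\rm erfc}(|r|/R)}{|r|^{1/2}}\,.
\]
Since $\|w\|_2=CR$, the preceding remark and (\ref{HS}) give
\[
\big\||r_b(\tau)|^{-1}\Phi(\tau)\big\|_{(t)}
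\le Cs^{-3/4}\big[\|\Phi(\tau)\|_{(t)}+k_b(\tau)\big]\,.
\]
We insert this in (\ref{duhamel}), keeping the label $t$ of the seminorm
fixed, and apply Gronwall's inequality from $t_1=\max\{t-1,0\}$ to $t$.
As $s^{-3/4}$ is integrable, the result is
\begin{equation}
\|\Phi(t)\|_{(t)}\le C\|\Phi(t_1)\|_{(t)}
+C\sum_{b\sim a}|e_b|\int_{t_1}^t
\frac{d\tau\,k_b(\tau)}{(t-\tau)^{3/4}}\,.
\label{recent}
\end{equation}
By Young's inequality and (\ref{energy}), the square of the last term has
an integral over $[0,T]$ of at most $CT$.

It remains to bound $\|\Phi(t_1)\|_{(t)}$, which contains all the earlier
history. The norm under the supremum is continuous in $x$, so we can choose
a measurable $x(t)$ at which it attains at least half of the supremum.
Put $B(t)=f(x_i(t)-x(t))$. By (\ref{duhamel}),
\begin{gather}
B(t)\Phi(t_1)=B(t)\Phi(0)-i\sum_{b\sim a}e_bD_b(t)\,,\nonumber\\
D_b(t)=B(t)\int_0^{t_1}d\tau\,|r_b(\tau)|^{-1}\Phi(\tau)\,.
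\label{history}
\end{gather}
We shall twice use the integral
$\int_0^\infty d\lambda\,\min\{\alpha\lambda^{-3/2},\gamma\}
=3\alpha^{2/3}\gamma^{1/3}$.
From (\ref{HS}) we have
$\|B(t)B(t')\|\le\min\{r_n^{-3},(\pi|t-t'|)^{-3/2}\}$, so (\ref{schur})
gives
\begin{equation}
\int_0^Tdt\,\|B(t)\Phi(0)\|^2\le\frac6{\pi r_n}\,.
\label{initial}
\end{equation}

To treat $D_b$ we need an estimate involving three times. For $s,s'>0$,
\[
\big\|B(\tau+s)\,e^{-\lambda r_b(\tau)^2}B(\tau+s')\big\|
\le\min\big\{(\pi\lambda ss')^{-3/2},\,(\pi|s-s'|)^{-3/2}\big\}\,.
\]
The first bound follows by writing the Gaussian as a square and applying
(\ref{HS}) on each side. For the second, write it as an average of plane
waves, move each to the left by (\ref{shift}), and apply (\ref{HS}) to the
two translates of $f$ that remain. Integration over $\lambda$ yields
\begin{equation}
\big\|B(\tau+s)\,|r_b(\tau)|^{-2}B(\tau+s')\big\|
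\le\frac3{\pi^{3/2}\,ss'\,|s-s'|^{1/2}}\,.
\label{three}
\end{equation}

Now let $\Xi(t)$ be any state valued function that vanishes outside $[0,T]$
and has $\int dt\,\|\Xi\|^2=1$. Then
\begin{gather*}
\int_0^Tdt\,\langle\Xi(t)|D_b(t)\rangle
=\int_0^Td\tau\,\langle F(\tau)|\Phi(\tau)\rangle\,,\\
F(\tau)=\int_1^\infty ds\,|r_b(\tau)|^{-1}B(\tau+s)\,\Xi(\tau+s)\,.
\end{gather*}
The operator in the last integrand is uniformly bounded by (\ref{HS}),
because $1/|r|$ is the sum of a square integrable and a bounded function.
From (\ref{three}) and the Schwarz inequality in $\tau$,
\[
\int_0^Td\tau\,\|F(\tau)\|^2\le\frac3{\pi^{3/2}}
\int_1^\infty\!\!\int_1^\infty\frac{ds\,ds'}{ss'\,|s-s'|^{1/2}}
=\frac{12}{\sqrt\pi}\,.
\]
Since $\|\Phi(\tau)\|=1$ and $\Xi$ is arbitrary,
\begin{equation}
\int_0^Tdt\,\|D_b(t)\|^2\le\frac{12}{\sqrt\pi}\,T\,.
\label{remote}
\end{equation}

We combine (\ref{recent}), (\ref{history}), (\ref{initial}) and
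(\ref{remote}), sum over the electrons, and restore the units.
\emph{In both the classical and the quantized case, for every initial state
and every $T\ge(Z+N-1)^{-2}$,}
\begin{equation}
\frac1T\int_0^Tdt\,\rho_f(t)\le
C\,N\Big[(Z+N-1)^3+\frac1{r_nT}\Big]\,,
\label{average}
\end{equation}
\emph{where $C$ is a numerical constant.} It does not depend on the field,
on the number of modes, or on the photon state, which may be coherent,
squeezed, or entangled with the atom. The last term is a transient, which
allows for an electron prepared inside the nucleus at $t=0$.

These results can be expressed through the quality factor, defined as in
\cite{yoshimura} relative to the rate $\sigma_XZ^3/\pi$ of one $1s$
electron. Equations (\ref{pointwise}), (\ref{hartree}) and (\ref{average})
give, respectively,
\begin{equation}
\begin{aligned}
Q&\le93.75&&\text{for one electron, at each instant,}\\
Q&\le187.5\,(1+N/Z)^3&&\text{for a Hartree atom, at each instant,}\\
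Q&\le CN(1+N/Z)^3&&\text{for (\ref{H}), averaged over long times.}
\end{aligned}
\label{Q}
\end{equation}
The second line is at most 1500 for any neutral atom or positive ion.
The constant in the first line cannot be lowered to one. Even with no field,
the normalized superposition of $ns$ states with coefficients proportional
to $\psi_{ns}(0)$ has an instantaneous $Q=\sum n^{-3}$, which approaches
$\zeta(3)$. The best constant therefore lies between $1.2$ and $93.75$,
and the power $Z_*^3$ in (\ref{pointwise}) is exact.

For comparison, the formula of \cite{yoshimura} gives
$Q\approx1.6\times10^6$, times a ratio of contact densities, at
1\,W/mm$^2$, 1\,eV and a relative line width of $10^{-9}$, and it continues
to rise linearly with $P$. This rise is incompatible with (\ref{Q}), also
when the mode is quantized as it is there. It arises because the exact two
level amplitude is multiplied by a further first order transition amplitude,
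although the dressed states already contain the laser coupling to all
orders. Without that factor the two level rate is a level population times
the unirradiated rate, and it saturates. Equation (\ref{Q}) shows that the
other levels and the continuum cannot bring back an unlimited growth.

The following picture, which is not part of the proof, may explain why.
A cloud squeezed to a size $a\ll1/Z$ has a velocity spread of order $1/a$.
Traced back in time, it flies apart. A uniform field gives all its parts the
same acceleration and cannot hold them together. Only the Coulomb force can
do so, and it is effective over a range of velocities of order $Z$.
The cloud can thus have come from a bound state only with a probability of
order $(Za)^3$, which cancels the gain $a^{-3}$ in density.

The search for baryon nonconservation discussed in \cite{yoshimura} calls
for $Q\sim10^{25}$, to be reached with microwave transitions between
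hyperfine levels. A uniform magnetic field acting on the spins only rotates
them and leaves $\rho$ unchanged. If $\sigma_X$ depends on spin, and
hyperfine effects on the orbital motion are neglected, our bounds on the
rate hold with the largest value of $\sigma_X$. Such pumping can then select
the best spin channel, but it cannot exceed (\ref{Q}) in that channel.

Our results have several limitations. We have not optimized $C$, and the
proof of (\ref{average}) does not use the Pauli principle, which may remove
the factor $N$. Many electrons and quantized light are treated separately.
Relativistic and nondipole effects, including the mechanism of \cite{nss},
lie outside (\ref{H}). Finally, we do not exclude a large gain relative to a
rate that is suppressed by a selection rule \cite{romanovsky}, or a gain
that comes from changing $\sigma_X$ itself, for example by tuning to a
nuclear resonance.

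In summary, for the dipole Hamiltonian the electron density that light can
maintain at a nucleus is bounded in terms of the charges in the atom.
Raising the power or shaping the pulse cannot take a contact process beyond
the limits (\ref{Q}).

\end{document}
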